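# The Gaussian level density of Haldane–Shastry type chains by subtraction modulo $m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Finkel and González-López proved that the level densities of the $\mathrm{su}(m)$ Haldane–Shastry, Polychronakos–Frahm and Frahm–Inozemtsev chains become Gaussian as the number $N$ of spins grows. We give a one-page elementary proof. After subtracting consecutive quantum numbers modulo $m$, the energy becomes a sum of independent terms, minus a remainder whose fluctuations are smaller by a factor of order $N$. The proof also gives an explicit error bound, uniform in all parameters.

## 1. The theorem

Let $m,N\ge2$ and $\varepsilon=\pm1$. On $(\mathbb C^m)^{\otimes N}$ consider
$$
H_\varepsilon=\sum_{1\le j<k\le N}J_{jk}\,(1-\varepsilon S_{jk}),
$$
where $S_{jk}$ exchanges the $j$th and $k$th spins. The three chains and their dispersion relations $F_j$ are as follows.

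| Chain | $J_{jk}$ | Sites | $F_j$ |
|---|---|---|---|
| Haldane–Shastry (HS) | $\frac12\sin^{-2}(\xi_j-\xi_k)$ | $\xi_j=j\pi/N$ | $j(N-j)$ |
| Polychronakos–Frahm (PF) | $(\xi_j-\xi_k)^{-2}$ | the $\xi_j$ are the zeros of the $N$th Hermite polynomial | $j$ |
| Frahm–Inozemtsev (FI) | $\frac12\sinh^{-2}(\xi_j-\xi_k)$ | the $e^{2\xi_j}$ are the zeros of the Laguerre polynomial $L_N^{\alpha-1}$, $\alpha>0$ | $j(\alpha+j-1)$ |

We use these formulas for $F_j$ for all $0\le j\le N$. In particular, $F_0=0$.

The *level density* is the law of an eigenvalue $E$ chosen uniformly from the $m^N$ eigenvalues of $H_\varepsilon$, counted with multiplicity. Write $\langle\cdot\rangle$ for expectation, and $\mu$ and $\sigma^2$ for the mean and variance of $E$.

**Theorem.** *For each of the three chains, both signs $\varepsilon$, all $m,N\ge2$, all $\alpha>0$ and all real $t$,*
$$
\Big|\big\langle e^{it(E-\mu)/\sigma}\big\rangle-e^{-t^2/2}\Big|\le\frac{7|t|+t^4}{N}.\tag{1}
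$$
*Hence, by Lévy's continuity theorem, $(E-\mu)/\sigma$ converges in law to the standard Gaussian as $N\to\infty$. This holds even if $m$ and $\alpha$ vary arbitrarily with $N$.*

We start, as the original proof does, from the known spectrum [1, 7]. The eigenvalues of $H_{+1}$, with multiplicity, are
$$
E(n)=\sum_{j=1}^{N-1}F_j\,\mathbf 1[n_j<n_{j+1}],\qquad n\in\{0,\dots,m-1\}^N.\tag{2}
$$
So that nothing is taken from [1], the Appendix derives (2) in a few lines from the previously known partition functions.

## 2. Previous work and what is new

Enciso, Finkel and González-López first proved Gaussian limits for some related chains whose partition functions factorize [2]. In [1] they proved the limit above for fixed $m$ and $\alpha$. Their proof computes $\mu$ and $\sigma^2$ and writes the characteristic function through a product of $N-1$ transfer matrices. It then diagonalizes each matrix, controls the changes of eigenbasis along the product, and expands the logarithm of one eigenvalue. The resulting error is $O(N^{-1/2})$ for fixed $t$. Banerjee and Basu-Mallick [3] extended this method to all polynomial dispersion relations.

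Two other routes are available.

* The summands in (2) are 1-dependent. One can therefore estimate the variance and invoke a central limit theorem for finitely dependent arrays [8, 9]. Borodin, Diaconis and Fulman do this for constant weights [10, §2]. The dependence is then handled inside the cited theorem, classically by a blocking argument followed by the central limit theorem for independent arrays.
* For the PF chain, (2) is distributed as the major index of a random word, and so, by MacMahon's theorem, as its number of inversions. Asymptotic normality of the latter is proved in [11, 12]. This route needs $F_j=j$.

The substitution used below is classical. It is the correspondence between descents and carries [10]. Its continuous version is Stanley's map [13], which explains the relation between Eulerian numbers and sums of uniform variables studied by Tanny [14].

What is new, to my knowledge, is the proof of the theorem by combining this substitution with summation by parts, together with the uniform bound (1). One exact identity, equation (4), deals with the dependence. The proof uses no transfer matrices, no blocking and no formula for $\mu$ or $\sigma$, and it quotes no central limit theorem.

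## 3. Proof

Since $H_{+1}+H_{-1}$ is a scalar, changing $\varepsilon$ only changes the sign of $E-\mu$. So take $\varepsilon=1$. Then $E=E(n)$, with $n_1,\dots,n_N$ independent and uniform on $\{0,\dots,m-1\}$. We have $\sigma>0$, because $E$ takes both values $0$ and $F_1>0$. Put
$$
D_j=F_j-F_{j-1},\qquad |F|^2=\sum_{j=1}^NF_j^2,\qquad |D|^2=\sum_{j=1}^ND_j^2,\qquad \rho=\frac{|D|}{|F|}.
$$

**Step 1: subtract modulo $m$.** Set $n_{N+1}=0$. For $1\le j\le N$, let $r_j\in\{0,\dots,m-1\}$ be the residue of $n_j-n_{j+1}$ modulo $m$. Explicitly,
$$
r_j=n_j-n_{j+1}+m\,\mathbf 1[n_j<n_{j+1}].\tag{3}
$$
The map $n\mapsto r$ is a bijection of $\{0,\dots,m-1\}^N$, since $n_j\equiv r_j+\dots+r_N \pmod m$. So $r_1,\dots,r_N$ are also independent and uniform.

Multiply (3) by $F_j$ and sum over $1\le j\le N$. The indicator vanishes for $j=N$, and $F_0=n_{N+1}=0$. Summation by parts therefore gives
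$$
\boxed{\;mE=\sum_{j=1}^NF_j\,r_j-\sum_{j=1}^ND_j\,n_j.\;}\tag{4}
$$

**Step 2: discard the second sum.** Let $X$ and $Y$ be the two sums in (4), each minus its mean, and write $\|V\|=\langle V^2\rangle^{1/2}$. Each sum is a linear combination of independent uniform digits, so $\|Y\|=\rho\|X\|$. Put
$$
W=\frac{E-\mu}{\sigma}=\frac{X-Y}{\|X-Y\|},\qquad Z=\frac X{\|X\|}.
$$
Comparing both with $(X-Y)/\|X\|$ and using the triangle inequality, we get
$$
\|W-Z\|\le\Big|1-\frac{\|X-Y\|}{\|X\|}\Big|+\frac{\|Y\|}{\|X\|}\le2\rho .
$$
Since $|e^{ix}-e^{iy}|\le|x-y|$, it follows that
$$
\big|\langle e^{itW}\rangle-\langle e^{itZ}\rangle\big|\le2\rho|t|.\tag{5}
$$

**Step 3: the first sum is nearly Gaussian.** We have $Z=\sum_ja_ju_j$, where
$$
a_j=\frac{F_j}{|F|},\qquad u_j=\frac{r_j-(m-1)/2}{\sqrt{(m^2-1)/12}}.
$$
Here $\sum_j a_j^2=1$. Also $a_k^2\le2\rho$ for every $k$, because by Cauchy–Schwarz
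$$
F_k^2=\sum_{j=1}^kD_j(F_j+F_{j-1})\le2|D||F|.
$$

The $u_j$ are independent and symmetric, with $\langle u_j^2\rangle=1$ and $u_j^2\le3$. Thus $\langle u_j^4\rangle\le3$. By Taylor's theorem, for real $s$ both $\langle e^{isu_j}\rangle=\langle\cos su_j\rangle$ and $e^{-s^2/2}$ lie between $1-s^2/2$ and $1-s^2/2+s^4/8$.

Take $s=ta_j$, and use $|\prod x_j-\prod y_j|\le\sum|x_j-y_j|$, which holds when all $|x_j|,|y_j|\le1$. This gives
$$
\big|\langle e^{itZ}\rangle-e^{-t^2/2}\big|\le\frac{t^4}8\sum_ja_j^4\le\frac{\rho\,t^4}4.
$$
Together with (5),
$$
\big|\langle e^{itW}\rangle-e^{-t^2/2}\big|\le\rho\Big(2|t|+\frac{t^4}4\Big).\tag{6}
$$

**Step 4: $\rho\le\sqrt{12}/N$.** For HS we have $D_j=N+1-2j$, so
$$
|D|^2=\frac{N(N^2-1)}3,\qquad |F|^2=\frac{N(N^4-1)}{30},\qquad \rho^2=\frac{10}{N^2+1}.
$$

For the other two chains write $F_j=jg_j$. For PF, $g_j=D_j=1$. For FI, $g_j=\alpha+j-1$ and $D_j=\alpha+2j-2$. In both cases $g_j$ is nondecreasing and $0<D_j\le2g_j$ for $1\le j\le N$. Chebyshev's sum inequality gives
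$$
|F|^2=\sum_jj^2g_j^2\ge\frac1N\Big(\sum_jj^2\Big)\Big(\sum_jg_j^2\Big)\ge\frac{N^2}3\cdot\frac{|D|^2}4 .
$$

Thus $\rho\le\sqrt{12}/N<3.5/N$ for all three chains, and (6) gives (1). $\qquad\blacksquare$

## 4. Remarks

These remarks are not needed for the theorem.

**Other dispersion relations.** Steps 1–3 prove (6) for any real weights with $F_0=0$ and $\sigma>0$. This also recovers the limit theorem of [3]. Let $F_j=P(j,N)$ for $1\le j\le N$, where $P$ is a nonzero real polynomial of total degree $d$ with top homogeneous part $P_d$, and set $F_0=0$. By Riemann sums,
$$
|F|^2\sim N^{2d+1}\int_0^1P_d(x,1)^2\,dx,
$$
and the integral is positive. Also $D_1=O(N^d)$, and $D_j=O(N^{d-1})$ uniformly for $2\le j\le N$. So $\rho=O(N^{-1/2})$. Finally, $\sigma>0$ as soon as $\rho<1$, since $m\sigma=\|X-Y\|\ge(1-\rho)\|X\|$.

**Mean and variance.** The moment formulas of [1] can be read off from (4). Since (2) does not involve $F_N$, we may reset $F_N=0$, so that $\sum_jD_j=0$. For $j<N$, the digit $r_j$ is independent of each single $n_k$. Hence $X$ and $Y$ are uncorrelated, and with this convention (and $\varepsilon=1$)
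$$
\mu=\frac{m-1}{2m}\sum_{j=1}^{N-1}F_j,\qquad \sigma^2=\frac{m^2-1}{12m^2}\big(|F|^2+|D|^2\big).
$$

**Relation to the transfer matrix.** The eigenvalue that governs the limit in [1] is $\frac1m\sum_{l=0}^{m-1}\omega^l$. This is the generating function $\langle\omega^{r_j}\rangle$ of a single digit.

## Appendix: the spectrum from the partition function

For $K\subseteq\{1,\dots,N-1\}$, cut the list $1,\dots,N$ after each element of $K$. Let $k_1,\dots,k_s$ be the lengths of the resulting blocks, and put $d(K)=\prod_l\binom{m+k_l-1}{k_l}$. The partition functions of the HS [4], PF [5] and FI [6] chains are given, for $0<q<1$, by
$$
\operatorname{tr}q^{H_{+1}}=\sum_Kd(K)\prod_{j\in K}q^{F_j}\prod_{j\notin K}(1-q^{F_j}),
$$
where $j$ ranges over $\{1,\dots,N-1\}$.

The number $d(K)$ counts the words $n\in\{0,\dots,m-1\}^N$ that are nonincreasing on each block. These are exactly the words whose ascent set $A(n)=\{j<N:n_j<n_{j+1}\}$ is contained in $K$. Summing first over $K\supseteq A(n)$ gives
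$$
\operatorname{tr}q^{H_{+1}}=\sum_n\prod_{j\in A(n)}q^{F_j}\prod_{j\notin A(n)}\big(q^{F_j}+1-q^{F_j}\big)=\sum_nq^{E(n)}.
$$
Distinct real powers of $q$ are linearly independent, so (2) follows.
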